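\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\oJ}{\mathbf{J}}
\newcommand{\oK}{\mathbf{K}}
\newcommand{\oQ}{\mathbf{Q}}
\newcommand{\oR}{\mathbf{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
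\newcommand{\1}{\mathbf{1}}
\newcommand{\kn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bstar}{\overset{\leftarrow}{\star}}
\newcommand{\bast}{\overset{\leftarrow}{\ast}}
\newcommand{\bdia}{\overset{\leftarrow}{\diamond}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Variation of constants formulae for all solvable\\ linear stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear stochastic Volterra integral equations (SVIEs) with random kernels and possibly infinitely many iterated It\^o integrals, together with the adjoint Type-II backward equations (BSVIEs). The kernels are only required to act on square-integrable adapted processes. We prove that a variation of constants formula holds if and only if the SVIE has a solution for every free term. The deterministic analogue of this statement is false. For kernels independent of the past, we show that solvability implies uniqueness and the existence of Hamaguchi's resolvent, which inherits the summability of the kernels. Thus the resolvent hypothesis in Hamaguchi's theorem is necessary as well as sufficient. We also give exact deterministic criteria for it.
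\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equations; Type-II backward equations; random kernels; resolvents; Wiener's lemma.

\tableofcontents

\section{Introduction}

This paper determines when linear stochastic Volterra integral equations (SVIEs) and their backward counterparts (BSVIEs) can be solved by variation of constants. The basic example is
\begin{equation}\label{eq_classical}
X(t)=\varphi(t)+\int_0^tJ(t,s)X(s)\rd s+\int_0^tk(t,s)X(s)\rd W(s),\quad t\in(0,T),
\end{equation}
posed in the space $\cH$ of square-integrable adapted processes. Hamaguchi~\cite{Ha23} replaced the last term by a series $K\star X$ of iterated It\^o integrals with kernels $k_1,k_2,\dots$. He considered the resulting SVIE and its adjoint, a generalized Type-II BSVIE:
\begin{equation}\label{eq_alg}
X=\varphi+J\ast X+K\star X,\qquad Y=\psi+J^\top\bast Y+K^\top\bstar Y.
\end{equation}
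His main results \cite[Theorems 3.22 and 4.12]{Ha23} are the formulae
\begin{equation}\label{eq_HaVCF}
X=\varphi+Q\ast\varphi+R\star\varphi,\qquad Y=\psi+Q^\top\bast\psi+R^\top\bstar\psi.
\end{equation}
They rest on three hypotheses.
\begin{itemize}
\item[(H1)] The $k_n$ are deterministic, and $J(t,s)$ depends only on the increments of $W$ in $[s,t]$.
\item[(H2)] The norms of the chaos components of $J$ and $K$ are summable.
\item[(H3)] The pair $(J,K)$ has a resolvent $(Q,R)$ which also satisfies (H1) and (H2).
\end{itemize}
Hypothesis (H3) is verified in \cite[Section 5]{Ha23} when $K$ has norm less than one on each interval of a partition. Hypothesis (H1) excludes general adapted coefficients, and hence the usual linearizations of nonlinear SVIEs.

We obtain a formula without any of these hypotheses. Suppose only that the terms of the SVIE are defined for every $X\in\cH$, and that it has at least one solution for every $\varphi\in\cH$. We show that there is a fundamental solution $\Phi$ for which
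\begin{equation}\label{eq_introVCF}
X(t)=-\int_{[0,t]}\Phi(t,\mathrm{d}s)\varphi(s)
\end{equation}
is a solution (Theorem~\ref{theo_forward}). Here $\Phi(\cdot,s)$ solves the equation started at time $s$ with the identity matrix as free term. The integral is a limit in $\cH$ of Riemann sums, and no Malliavin differentiability of the kernels is needed. In this situation every solution of the BSVIE is determined by
\[
\bE_s\Bigl[\int_s^TY(t)\rd t\Bigr]=\bE_s\Bigl[\int_s^T\Phi(t,s)^\top\psi(t)\rd t\Bigr],\quad s\in[0,T]
\]
(Theorem~\ref{theo_backward}). In particular, this holds whenever the BSVIE is uniquely solvable for all free terms.

Once there is a bounded solution map which does not look into the future, \eqref{eq_introVCF} is a superposition principle. The difficulty is to obtain such a map from solvability alone. For deterministic equations this is impossible, even when solutions are unique (Example~\ref{exam_deterministic}). Our argument uses the noise. We multiply test processes for the adjoint equation by Wiener integrals of rapidly oscillating functions, and this transfers an a priori estimate from $(0,T)$ to every $(s,T)$ without changing the constant.

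Under (H1) we recover the formulae in the form \eqref{eq_HaVCF}, without (H2). Under (H1) and (H2), we prove that (H3) is equivalent to solvability of the SVIE (Theorem~\ref{theo_resolvent}). We then give criteria which do not involve $J$. For \eqref{eq_classical} with deterministic $k$, the resolvent exists if and only if
\begin{equation}\label{eq_Lyap}
P(s)=I_d+\int_s^Tk(t,s)^\top P(t)k(t,s)\rd t
\end{equation}
has an essentially bounded, symmetric, nonnegative definite solution (Theorem~\ref{theo_criterion}).

Earlier formulae for SVIEs, due to Berger and Mizel~\cite{BeMi82} and {\O}ksendal and Zhang~\cite{OkZh93,OkZh96}, use anticipating calculus and require boundedness or regularity of the kernels. Representations through a solution operator are also used for stochastic functional differential equations; see Kadiev and Ponosov~\cite{KaPo16}. Explicit solutions of Type-I BSVIEs were found by Hu and {\O}ksendal~\cite{HuOk19}, by Wang, Yong and Zhang~\cite{WaYoZh22} for random coefficients, and by Yakhlef and Ardjani~\cite{YaAr26} on an infinite horizon. The well-posedness theory of Type-II BSVIEs goes back to Yong~\cite{Yo08}. It was extended to more singular kernels by Hamaguchi and Wang~\cite{HaWa22} and by Wang and Zheng~\cite{WaZh23}, under smallness conditions on short intervals. For nonlinear forward equations with random coefficients, see also Kalinin~\cite{Ka26}. These well-posedness results give sufficient conditions, whereas ours are equivalences.

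We use several ideas from operator theory. The construction in Section~\ref{subsec_inverse} adapts the corona theorem for nest algebras of Arveson~\cite{Ar75} and of Katsoulis, Moore and Trent~\cite{KaMoTr93}. We include a proof because our right inverse must also commute with random variables from the past. Summability of the resolvent comes from the Wiener lemma of Bochner and Phillips~\cite{BoPh42}. Theorem~\ref{theo_criterion}(ii) is related to the theorem of Jury, Martin and Shamovich~\cite{JuMaSh20} that a noncommutative rational function in the full Fock space is a bounded multiplier.

Our contributions are as follows.
\begin{itemize}
\item For random kernels, solvability is equivalent to the existence of a variation of constants formula.
\item Under (H1), solvability implies uniqueness and the existence of the resolvent. For general admissible kernels it does not imply uniqueness (Example~\ref{exam_nonunique}).
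\item For deterministic $k_n$ with $\sum_nn^{1/2}\kn{k_n}<\infty$, it is enough to test the equation without drift on deterministic free terms. The exponent $1/2$ cannot be lowered.
\end{itemize}
Section~\ref{sec_pre} introduces the kernels and the integral in \eqref{eq_introVCF}. Sections~\ref{sec_SVIE} and \ref{sec_BSVIE} treat forward and backward equations with random kernels. Section~\ref{sec_res} treats kernels satisfying (H1), with $J$ square-integrable as in \cite{Ha23}.

\subsection*{Notations}
We fix $T>0$, $d\in\bN$ and a one-dimensional Brownian motion $W$. Its augmented filtration is $(\cF_t)$, and $\bE_t=\bE[\,\cdot\,|\cF_t]$. The augmented $\sigma$-field generated by the increments of $W$ in $[s,t]$ is $\cF_t^s$. All random fields, including conditional expectations with parameters, are taken jointly measurable. For matrices, $|\cdot|$ is the Frobenius norm and $|\cdot|_{\rm op}$ the operator norm. We put
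\[
\Delta_n(s,T)=\{(t_0,\dots,t_{n-1}):T>t_0>\dots>t_{n-1}>s\},\qquad\Delta_n=\Delta_n(0,T).
\]
The Hilbert space of $\bR^d$-valued adapted processes with $\|\xi\|^2=\bE\int_0^T|\xi(t)|^2\rd t<\infty$ is denoted by $\cH$. We write $P_s$ for multiplication by $\1_{(s,T)}$, and $\cH_s=P_s\cH$. Operators act on matrix-valued processes column by column. References to \cite{Ha23} follow the numbering of the arXiv version, with initial time $0$.

\section{Preliminaries}\label{sec_pre}

\subsection{Iterated integrals and martingale representation}
Let $\cL_n$ be the space of square-integrable $f:\Omega\times\Delta_{n+1}\to\bR^d$ such that $f(t_0,\dots,t_n)$ is $\cF_{t_n}$-measurable. Put $\fW_0=I$ and
\[
\fW_n[f](t)=\int_0^t\int_0^{t_1}\cdots\int_0^{t_{n-1}}f(t,t_1,\dots,t_n)\rd W(t_n)\cdots\rd W(t_1).
\]
Then $\fW_n:\cL_n\to\cH$ is an isometry. The image of the deterministic integrands is the $n$-th chaos, and $\Pi_n$ denotes the orthogonal projection onto it. By the Wiener--It\^o expansion, $\cH=\bigoplus_{n\ge0}\Pi_n\cH$. Also $\Pi_m\fW_n=0$ for $m<n$.

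The adjoint $\cM_n=\fW_n^*$ is the $n$-th martingale representation operator. Thus $\xi(t)=\bE\xi(t)+\int_0^t\cM_1[\xi](t,s)\rd W(s)$, and $\cM_n$ is obtained by iterating this representation.

By a \emph{polynomial} we mean a polynomial in finitely many values of $W$. The $\cF_s$-measurable polynomials are dense in $L^p(\cF_s)$ for $p<\infty$. Let $\cD$ be the linear span of the processes $F\1_{(a,b)}x$, where $x\in\bR^d$ and $F$ is an $\cF_a$-measurable polynomial. It is dense in $\cH$. For $\psi\in\cD$, the Clark--Ocone formula \cite[Section 1.3]{Nu06} gives
\begin{equation}\label{eq_CO}
\cM_n[\psi](t_0,\dots,t_n)=\bE_{t_n}[D_{t_1}\cdots D_{t_n}\psi(t_0)],
\end{equation}
where $D$ is the Malliavin derivative. This vanishes when $n$ exceeds the degree of $\psi$.

\subsection{Admissible kernels}
For functions $k$ on $\Delta_{n+1}$ and $f$ on $\Delta_{m+1}$ we write, as in \cite{Ha23},
\[
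(k\triangleright f)(t_0,\dots,t_{n+m})=k(t_0,\dots,t_n)f(t_n,\dots,t_{n+m}).
\]

\begin{defi}
Let $J$ and $k_n$, $n\ge0$, be $\bR^{d\times d}$-valued random fields on $\Delta_2$ and $\Delta_{n+1}$, respectively. Suppose that $J(t,s)$ is $\cF_t$-measurable and $k_n(t_0,\dots,t_n)$ is $\cF_{t_n}$-measurable, and put $K=(k_n)_{n\ge0}$. The pair $(J,K)$ is \emph{admissible} if the following hold for every $\xi\in\cH$.
\begin{itemize}
\item[(A1)] The process $\int_0^t|J(t,s)||\xi(s)|\rd s$ is square-integrable. We put $\oJ\xi(t)=\int_0^tJ(t,s)\xi(s)\rd s$.
\item[(A2)] For every $n$, $k_n\triangleright\xi\in\cL_n$. We put $A[k_n]\xi=\fW_n[k_n\triangleright\xi]$ and abbreviate $A_n=A[k_n]$.
\item[(A3)] There is $\oK\xi\in\cH$ such that $\Pi_m\oK\xi=\sum_{n=0}^m\Pi_mA_n\xi$ for every $m$.
\end{itemize}
\end{defi}

Condition (A3) says that $\sum_nA_n\xi$, summed chaos by chaos, belongs to $\cH$. It holds whenever the series converges weakly in $\cH$.

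All these operators are bounded. By (A1), the kernel $|J|$ defines an everywhere defined positive operator $\overline\oJ$ on scalar adapted $L^2$-processes, and such an operator is bounded. Condition (A2) is equivalent to
\[
\kn{k_n}:=\esssup_{(\omega,s)}\Bigl(\int_{\Delta_n(s,T)}|k_n(t,s)|_{\rm op}^2\rd t\Bigr)^{1/2}<\infty,
\]
with no integration for $n=0$. Indeed, $\|A_n\|^2$ is the essential supremum of $|\int_{\Delta_n(s,T)}k_n^\top k_n\rd t|_{\rm op}$. Taking traces gives
\begin{equation}\label{eq_norms}
\|A_n\|\le\kn{k_n}\le\sqrt d\,\|A_n\|.
\end{equation}
Finally, $\oK$ is bounded by the closed graph theorem. The adjoints satisfy
\begin{equation}\label{eq_adjoints}
\oJ^*\psi(s)=\bE_s\int_s^TJ(t,s)^\top\psi(t)\rd t,\qquad
A_n^*\psi(s)=\int_{\Delta_n(s,T)}k_n(t,s)^\top\cM_n[\psi](t,s)\rd t,
\end{equation}
and $\oK^*\psi=\sum_nA_n^*\psi$ for $\psi\in\cD$, the sum being finite. In the notation of \eqref{eq_alg},
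\[
J\ast\xi=\oJ\xi,\quad K\star\xi=\oK\xi,\quad J^\top\bast\psi=\oJ^*\psi,\quad K^\top\bstar\psi=\oK^*\psi.
\]
Throughout we put $L=I-\oJ-\oK$. The \emph{SVIE} is the equation $LX=\varphi$, and the \emph{BSVIE} is $L^*Y=\psi$. Both are posed in $\cH$.

\subsection{Volterra operators and the $\diamond$-product}

\begin{defi}
A bounded operator $B$ on $\cH$ is a \emph{Volterra operator} if, for all $s\in[0,T]$ and all real $\eta\in L^\infty(\cF_s)$,
\begin{equation}\label{eq_Volterra}
B\eta P_s=\eta P_sBP_s.
\end{equation}
Equivalently, $B$ maps $\cH_s$ into itself and commutes there with multiplication by $\eta$. These operators form a unital algebra, denoted by $\cA$.
\end{defi}

\begin{lemm}\label{lemm_local}
\begin{itemize}
\item[(i)] Let $B\in\cA$ and $\xi\in\cH$, and let $\eta$ be $\cF_s$-measurable with $\eta P_s\xi\in\cH$. Then
\begin{equation}\label{eq_local}
B(\eta P_s\xi)=\eta BP_s\xi,\qquad P_sB^*(\eta P_s\xi)=\eta P_sB^*\xi.
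\end{equation}
Moreover, $\bE_s\int_s^T|B^*\xi|^2\rd t\le\|B\|^2\,\bE_s\int_s^T|\xi|^2\rd t$.
\item[(ii)] If $(J,K)$ is admissible, then $\oJ,\oK\in\cA$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) For bounded $\eta$, the identities follow from \eqref{eq_Volterra} and its adjoint. For general $\eta$, truncate and pass to an almost everywhere convergent subsequence. The inequality follows by taking $\eta$ to be an indicator.

(ii) For $\oJ$ and each $A_n$, \eqref{eq_Volterra} is a basic property of Lebesgue and It\^o integrals. Let $\xi\in\cD$ and let $\eta$ be an $\cF_s$-measurable polynomial. Then $\eta P_s\xi\in\cD$, so the second identity in \eqref{eq_local} holds for $B=\oK$ by finite summation. Approximation in $L^4$ extends it to bounded $\eta$, and density extends it to all $\xi\in\cH$. Taking adjoints gives \eqref{eq_Volterra}.
\end{proof}

A \emph{step process} has the form $\xi=\sum_i\xi_i\1_{(s_i,s_{i+1})}$, where $0=s_0<\dots<s_m=T$ and each $\xi_i$ is a bounded $\cF_{s_i}$-measurable vector.

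\begin{defi}
Let $\Phi(\cdot,s)$, $s\in[0,T]$, be $\bR^{d\times d}$-valued processes with columns in $\cH_s$. For a step process $\xi$, define the \emph{$\diamond$-product}
\[
(\Phi\diamond\xi)(t)=\sum_i\{\Phi(t,s_i)-\Phi(t,s_{i+1})\}\xi_i.
\]
It is unchanged by refinement of the partition. We call $\Phi$ a \emph{Stieltjes kernel} if $\xi\mapsto\Phi\diamond\xi$ is bounded for the norm of $\cH$. We then extend this map to $\cH$ and denote its adjoint by $\psi\mapsto\Phi^\top\bdia\psi$.
\end{defi}

The right-hand side of \eqref{eq_introVCF} means $\Phi\diamond\varphi$.

\begin{prop}\label{prop_kernel}
The map $\Phi\mapsto\Phi\diamond{}$ is a bijection from the Stieltjes kernels onto $\cA$. The kernel of $B\in\cA$ is $\Phi(\cdot,s)=B[\1_{(s,T)}I_d]$. With $h=T/m$ and $s_i=ih$, the following limits hold in $\cH$:
\begin{align}
\Phi\diamond\xi&=\lim_{m\to\infty}\sum_{i=0}^{m-1}\{\Phi(\cdot,s_i)-\Phi(\cdot,s_{i+1})\}\,\frac1h\,\bE_{s_i}\int_{s_i}^{s_{i+1}}\xi(r)\rd r,\label{eq_sumF}\\
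\Phi^\top\bdia\psi&=\lim_{m\to\infty}\sum_{i=0}^{m-1}\1_{(s_i,s_{i+1})}\,\frac1h\,\bE_{s_i}\int_{s_i}^T\{\Phi(t,s_i)-\Phi(t,s_{i+1})\}^\top\psi(t)\rd t.\label{eq_sumB}
\end{align}
Furthermore, $Y=\Phi^\top\bdia\psi$ is the only element of $\cH$ such that
\begin{equation}\label{eq_integrated}
\bE_s\int_s^TY(t)\rd t=\bE_s\int_s^T\Phi(t,s)^\top\psi(t)\rd t,\quad s\in[0,T].
\end{equation}
\end{prop}

\begin{proof}
For a Stieltjes kernel, \eqref{eq_Volterra} holds on step processes, as one sees by including $s$ in the partition. It extends by density. Also $\Phi\diamond(\1_{(s,T)}I_d)=\Phi(\cdot,s)$, because $\Phi(\cdot,T)=0$. Conversely, if $B\in\cA$ and $\Phi(\cdot,s)=B[\1_{(s,T)}I_d]$, then \eqref{eq_Volterra} gives $B\xi=\Phi\diamond\xi$ for step processes. This proves the bijection.

Testing $Y=B^*\psi$ against $\zeta\1_{(s,T)}$, with $\zeta$ bounded and $\cF_s$-measurable, gives \eqref{eq_integrated}. These test processes span a dense subspace, so \eqref{eq_integrated} determines $Y$.

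The operator $\pi_m\xi=\sum_i\1_{(s_i,s_{i+1})}h^{-1}\bE_{s_i}\int_{s_i}^{s_{i+1}}\xi\rd r$ is an orthogonal projection. We have $\pi_m\xi\to\xi$ for step processes, hence for all $\xi$. By \eqref{eq_local} and \eqref{eq_integrated}, the sums in \eqref{eq_sumF} and \eqref{eq_sumB} equal $B\pi_m\xi$ and $\pi_mB^*\psi$.
\end{proof}

\section{Stochastic Volterra integral equations}\label{sec_SVIE}

In this section $(J,K)$ is admissible, and
\[
c:=\inf\{\|L^*\chi\|:\chi\in\cH,\ \|\chi\|=1\}.
\]
By the closed range theorem, $L$ is surjective if and only if $c>0$.

\subsection{An estimate for later initial times}
For an interval $O\subset(0,T)$, let $\ep_N$, $N\ge1$, be its Rademacher functions. Thus $\ep_N$ vanishes outside $O$ and alternates between $1$ and $-1$ on $2^N$ equal subintervals. These functions are orthogonal, have integral zero, and satisfy $\int\ep_Nf\rd t\to0$ for every $f\in L^1(0,T)$. By Fubini's theorem and dominated convergence, for $0\le i<n$,
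\begin{equation}\label{eq_RL}
\int_{\Delta_n(r,T)}\ep_N(t_i)F(t,r)\rd t\longrightarrow0\quad\text{in }L^2(\Omega\times(0,T))
\end{equation}
whenever $\int_{\Delta_n(r,T)}|F(t,r)|\rd t$ belongs to that space.

\begin{lemm}\label{lemm_RL}
For every $\xi\in\cH$,
\[
L^*(\ep_N\xi)-\ep_N(I_d-k_0^\top)\xi\longrightarrow0\quad\text{in }\cH.
\]
If $c>0$, then $I_d-k_0$ is invertible and $|(I_d-k_0)^{-1}|_{\rm op}\le1/c$ almost everywhere.
\end{lemm}

\begin{proof}
The operators involved are bounded uniformly in $N$, so we may assume $\xi\in\cD$. For $n\ge1$ we have $\cM_n[\ep_N\xi]=\ep_N(t_0)\cM_n[\xi]$. Hence $A_n^*(\ep_N\xi)\to0$ by \eqref{eq_RL}, whose hypothesis follows from the Cauchy--Schwarz inequality. Only indices $n$ up to the degree of $\xi$ contribute.

The integral $\int_r^T\ep_N(t)J(t,r)^\top\xi(t)\rd t$ tends to zero almost everywhere. It is dominated by $\int_r^T|J(t,r)||\xi(t)|\rd t$, whose conditional expectation given $\cF_r$ is the square-integrable process $\overline\oJ^*|\xi|$. Conditional dominated convergence, followed by ordinary dominated convergence, gives $\oJ^*(\ep_N\xi)\to0$. This proves the first assertion.

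With $O=(0,T)$ we obtain $\|(I_d-k_0^\top)\xi\|\ge c\|\xi\|$ for all $\xi\in\cH$. Take $\xi$ to be an adapted indicator times a rational vector $x$. It follows that, almost everywhere, $|(I_d-k_0^\top)x|\ge c|x|$ for all $x\in\bR^d$.
\end{proof}

The following estimate is the main step of the paper.

\begin{prop}\label{prop_key}
For every $s\in[0,T]$ and $\psi\in\cH_s$, we have $\|P_sL^*\psi\|\ge c\|\psi\|$.
\end{prop}

\begin{proof}
We may assume that $c>0$, $0<s<T$ and $\psi\in\cD\cap\cH_s$. Then $\psi(t)$ is a polynomial in fixed variables $W(u_1),\dots,W(u_l)$, with coefficients that are step functions of $t$. Let $\delta\in(0,s)$ be so small that $O=(s-\delta,s)$ contains no $u_i$. Let $\ep_N$ be the Rademacher functions of $O$, and put
\[
\eta_N=\delta^{-1/2}\int_O\ep_N(r)\rd W(r).
\]
The $\eta_N$ are $\cF_s$-measurable, independent standard Gaussian variables. Since $\int\ep_N=0$, they are independent of $\cF_{s-\delta}\vee\sigma(W(u_1),\dots,W(u_l))$. In particular, $\eta_N\psi\in\cD$ has the same norm as $\psi$, and it is bounded in $L^4(\Omega\times(0,T))$ uniformly in $N$ and $\delta$. Below, $C$ denotes constants independent of $N$ and $\delta$.

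\emph{Step 1: the part after time $s$.} Let $F=\bE_s\int_s^T|L^*\psi|^2\rd t$. By Lemma~\ref{lemm_local}, $F\in L^2(\Omega)$ and $\|P_sL^*(\eta_N\psi)\|^2=\bE[\eta_N^2F]$. The sequence $\eta_N^2-1$ is bounded and orthogonal in $L^2(\Omega)$, so it tends weakly to zero. Therefore
\begin{equation}\label{eq_step1}
\lim_{N\to\infty}\|P_sL^*(\eta_N\psi)\|=\|P_sL^*\psi\|.
\end{equation}

\emph{Step 2: the drift before time $s$.} We claim that
\begin{equation}\label{eq_step2}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\|(I-P_s)\oJ^*(\eta_N\psi)\|=0.
\end{equation}
Let $\oJ^M$ be the operator with kernel $J\1_{\{|J|\le M\}}$. For $\chi=\eta_N\psi$ and $\lambda>0$,
\[
\|(\oJ-\oJ^M)^*\chi\|\le\lambda\Bigl\|\bE_\cdot\int_\cdot^T|J(t,\cdot)|\1_{\{|J(t,\cdot)|>M\}}\rd t\Bigr\|+\|\overline\oJ\|\,\|\chi\1_{\{|\chi|>\lambda\}}\|.
\]
The second term is at most $C/\lambda$ by the $L^4$-bound. For fixed $\lambda$, the first tends to zero as $M\to\infty$, since $\overline\oJ^*1$ is square-integrable. So it suffices to prove \eqref{eq_step2} for bounded $J$.

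For $r<s$ we then have $\oJ^*(\eta_N\psi)(r)=\bE_r[\eta_NG(r)]$, where $G(r)=\int_s^TJ(t,r)^\top\psi(t)\rd t$ is bounded in $L^4(\Omega)$. The contribution of $r\in O$ has norm at most $C\sqrt\delta$. For $r\le s-\delta$, the $\eta_N$ are orthonormal conditionally on $\cF_r$. Bessel's inequality gives
\[
\sum_N\bE\int_0^{s-\delta}|\bE_r[\eta_NG(r)]|^2\rd r\le\bE\int_0^s|G(r)|^2\rd r<\infty.
\]
This proves \eqref{eq_step2}.

\emph{Step 3: the stochastic integrals before time $s$.} Let $n\ge1$ and write $r=t_n<s$. By \eqref{eq_CO} and the product rule,
\begin{equation}\label{eq_Leibniz}
\cM_n[\eta_N\psi](t_0,\dots,t_n)=\bE_r[\eta_ND_{t_1}\cdots D_{t_n}\psi(t_0)]
+\delta^{-1/2}\sum_{i=1}^n\ep_N(t_i)\,\bE_r\Bigl[\Bigl(\prod_{\substack{1\le j\le n\\ j\ne i}}D_{t_j}\Bigr)\psi(t_0)\Bigr].
\end{equation}
We insert this into \eqref{eq_adjoints}. Only indices $n\le\deg\psi+1$ occur.

The first term of \eqref{eq_Leibniz} vanishes for $r\le s-\delta$ by independence, and its $L^2(\Omega)$-norm is at most $C$ for $r\in O$. Its contribution to $(I-P_s)A_n^*(\eta_N\psi)$ therefore has norm at most $C\kn{k_n}\sqrt\delta$. For fixed $\delta$, the contributions of the terms with $i<n$ tend to zero by \eqref{eq_RL}. The terms with $i=n$, summed over $n$, give $\ep_Ng$, where
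\[
g(r)=\delta^{-1/2}\1_O(r)\sum_{n\ge1}\int_{\Delta_n(r,T)}k_n(t,r)^\top\bE_r[D_{t_1}\cdots D_{t_{n-1}}\psi(t_0)]\rd t.
\]
The process $g$ belongs to $\cH$ and does not depend on $N$. Since $\eta_N\psi$ and $A_0^*(\eta_N\psi)$ vanish before $s$, we conclude with \eqref{eq_step2} that
\begin{equation}\label{eq_step3}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\|(I-P_s)L^*(\eta_N\psi)+\ep_Ng\|=0.
\end{equation}

\emph{Step 4: cancellation of the oscillating term.} By Lemma~\ref{lemm_RL}, $\xi=(I_d-k_0^\top)^{-1}g$ belongs to $\cH$, and $L^*(\ep_N\xi)-\ep_Ng\to0$ for fixed $\delta$. Put $\chi_N=\eta_N\psi+\ep_N\xi$. The two summands live on disjoint time intervals, so $\|\chi_N\|\ge\|\psi\|$. Hence
\[
c\|\psi\|\le\|L^*\chi_N\|\le\|P_sL^*(\eta_N\psi)\|+\|(I-P_s)L^*(\eta_N\psi)+\ep_Ng\|+\|L^*(\ep_N\xi)-\ep_Ng\|.
\]
Let $N\to\infty$ and then $\delta\downarrow0$, and apply \eqref{eq_step1} and \eqref{eq_step3}.
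\end{proof}

\subsection{A Volterra right inverse}\label{subsec_inverse}

\begin{prop}\label{prop_inverse}
If $c>0$, there is $B\in\cA$ with $LB=I$ and $\|B\|\le1/c$.
\end{prop}

\begin{proof}
Let $L_s$ be the restriction of $L$ to $\cH_s$. Its adjoint is the restriction of $P_sL^*$, so $L_sL_s^*\ge c^2I$ by Proposition~\ref{prop_key}. Thus $C_s=L_s^*(L_sL_s^*)^{-1}$ is a right inverse of $L_s$ with norm at most $1/c$, and its range is orthogonal to $\ker L_s$. Multiplication by $\eta\in L^\infty(\cF_s)$ is self-adjoint on $\cH_s$ and commutes with $L_s$. It therefore commutes with $C_s$.

Fix a partition $0=s_0<\dots<s_m=T$. By downward induction we construct right inverses $B_i$ of $L_{s_i}$ such that $\|B_i\|\le1/c$, $B_i$ commutes with $L^\infty(\cF_{s_i})$, and $B_i$ extends $B_{i+1}$. Start with $B_m=0$ on $\cH_T=\{0\}$.

Suppose that $B_{i+1}$ is given. On $\cH_{s_i}$, put $C=C_{s_i}$ and $G=(c^{-2}I-C^*C)^{1/2}$. For $\xi\in\cH_{s_{i+1}}$, the vector $(B_{i+1}-C)\xi$ lies in $\ker L_{s_i}$ and is orthogonal to $C\xi$. Hence
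\[
\|(B_{i+1}-C)\xi\|^2=\|B_{i+1}\xi\|^2-\|C\xi\|^2\le\|G\xi\|^2.
\]
So there is a unique contraction $\Lambda:\cH_{s_i}\to\ker L_{s_i}$ which vanishes on $(G\cH_{s_{i+1}})^\perp$ and satisfies $\Lambda G\xi=(B_{i+1}-C)\xi$ for $\xi\in\cH_{s_{i+1}}$. Define $B_i=C+\Lambda G$. This is a right inverse of $L_{s_i}$ extending $B_{i+1}$, and
\[
\|B_i\xi\|^2=\|C\xi\|^2+\|\Lambda G\xi\|^2\le c^{-2}\|\xi\|^2,\quad\xi\in\cH_{s_i}.
\]
Each $\eta\in L^\infty(\cF_{s_i})$ commutes with $C$, $G$ and $B_{i+1}$. It leaves $G\cH_{s_{i+1}}$ and its orthogonal complement invariant. It thus commutes with $\Lambda$ and with $B_i$, and the induction is complete.

The operator $B_0$ satisfies \eqref{eq_Volterra} at all points of the partition. Carry out this construction for the dyadic partitions of $[0,T]$, and let $B$ be a limit of a subsequence in the weak operator topology. Then $LB=I$, $\|B\|\le1/c$, and \eqref{eq_Volterra} holds at all dyadic points. For any $s<T$ and $\eta\in L^\infty(\cF_s)$, apply \eqref{eq_Volterra} at dyadic points $s'\downarrow s$. Since $P_{s'}\to P_s$ strongly, it holds at $s$ as well.
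\end{proof}

\subsection{The variation of constants formula for SVIEs}

\begin{defi}
A \emph{fundamental kernel} of $(J,K)$ is a Stieltjes kernel $\Phi$ such that
\begin{equation}\label{eq_R1}
\Phi(\cdot,s)=\1_{(s,T)}I_d+(\oJ+\oK)\Phi(\cdot,s),\quad s\in[0,T].
\end{equation}
\end{defi}

For \eqref{eq_classical}, this equation reads
\[
\Phi(t,s)=I_d+\int_s^tJ(t,r)\Phi(r,s)\rd r+\int_s^tk(t,r)\Phi(r,s)\rd W(r),\quad t>s.
\]

\begin{theo}\label{theo_forward}
Let $(J,K)$ be admissible. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\varphi\in\cH$, the SVIE has at least one solution.
\item[(b)] The pair $(J,K)$ has a fundamental kernel $\Phi$.
\end{itemize}
In this case, for every $\varphi\in\cH$, a solution is given by
\[
X=\Phi\diamond\varphi.
\]
One can choose $\Phi$ so that $\Phi\diamond{}$ has norm $1/c$, the smallest possible norm of a right inverse of $L$. Solutions are unique if and only if $\Phi$ also satisfies
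\begin{equation}\label{eq_R2}
\Phi(\cdot,s)=\1_{(s,T)}I_d+\Phi\diamond\bigl((\oJ+\oK)[\1_{(s,T)}I_d]\bigr),\quad s\in[0,T],
\end{equation}
and then $\Phi(\cdot,s)$ is the only square-integrable adapted solution of \eqref{eq_R1}.
\end{theo}

\begin{proof}
Let $\Phi$ be a Stieltjes kernel and $B=\Phi\diamond{}$. The operators $LB$ and $BL$ belong to $\cA$, so they are determined by their values at the processes $\1_{(s,T)}I_d$. Thus \eqref{eq_R1} means $LB=I$, and \eqref{eq_R2} means $BL=I$. In particular, (b) implies (a) and the formula.

If (a) holds, then $c>0$, and Propositions~\ref{prop_inverse} and \ref{prop_kernel} give (b) with $\|B\|\le1/c$. Every right inverse $B$ satisfies $\|\chi\|=\|B^*L^*\chi\|\le\|B\|\|L^*\chi\|$, so $\|B\|\ge1/c$. Finally, given $LB=I$, the operator $L$ is injective if and only if $BL=I$.
\end{proof}

We next show that a large class of drifts has no influence on solvability. For $s_i=iT/m$, put $E_i=P_{s_i}-P_{s_{i+1}}$. We call $J$ \emph{subcritical} if $\max_i\|E_i\oJ E_i\|\to0$ as $m\to\infty$. Each of the following conditions, with deterministic nonnegative $\alpha$ or $\gamma$, implies both (A1) and subcriticality:
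\begin{equation}\label{eq_subcritical}
\bE_s|J(t,s)|^2\le\alpha(t-s)^2,\ \ \alpha\in L^1(0,T);\qquad
\bE_s\int_s^T|J(t,s)|^2\rd t\le\gamma(s)^2,\ \ \gamma\in L^2(0,T).
\end{equation}
Indeed, Minkowski's inequality, followed by Young's or the Cauchy--Schwarz inequality, bounds the norm of $\overline\oJ$ on an interval $(a,b)$ by $\|\alpha\|_{L^1(0,b-a)}$ or $\|\gamma\|_{L^2(a,b)}$, respectively.

\begin{cor}\label{cor_drift}
Let $(J,K)$ be admissible and let $J$ be subcritical. Then $L$ is surjective if and only if $I-\oK$ is surjective. The same holds for bijectivity. In particular, $L$ is bijective if $\max_i\|E_i\oK E_i\|<1$ for some $m$.
\end{cor}

\begin{proof}
Let $L_1,L_2$ be the operators $L$ and $I-\oK$, in either order, and suppose that $L_1$ is surjective. It has a right inverse $B\in\cA$, and $L_2B=I\pm\oJ B$. With respect to $\cH=\bigoplus_iE_i\cH$, this operator is triangular, with diagonal blocks $I\pm(E_i\oJ E_i)(E_iBE_i)$. The blocks are invertible for large $m$. So $L_2B$ is invertible and $L_2$ is surjective. If $L_1$ is bijective, then so are $B$ and $L_2$. The last assertion follows because $I-\oK$ is also triangular.
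\end{proof}

The next example shows that Theorem~\ref{theo_forward} has no deterministic counterpart.

\begin{exam}\label{exam_deterministic}
Let $T=d=1$, $\theta(t)=\log(t/(1-t))$ and
\[
j(t,s)=2\sqrt{\theta'(t)\theta'(s)}\,e^{-(\theta(t)-\theta(s))},\quad s<t.
\]
The map $f\mapsto\sqrt{\theta'}\,f\circ\theta$ is unitary from $L^2(\bR)$ to $L^2(0,1)$. It identifies $x\mapsto x-j\ast x$ with the Fourier multiplier $(i\omega-1)/(i\omega+1)$, which is unitary. Hence $x=f+j\ast x$ has exactly one solution for each $f\in L^2(0,1)$, and it is given by the adjoint:
\[
x(t)=f(t)-\int_t^1j(s,t)f(s)\rd s.
\]
This depends on the future of $f$, so there is no variation of constants formula. By Theorem~\ref{theo_forward}, the same equation has no solution in $\cH$ for some adapted free term. Otherwise $f\mapsto\bE[\Phi\diamond f]$ would be a solution map that does not depend on the future.
\end{exam}

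One might hope that solvability always implies uniqueness, so that \eqref{eq_R2} is redundant. This is false. Our example uses a Calder\'on reproducing formula with one-sided supports, in the spirit of Rychkov~\cite{Ry99}. It is motivated by the idempotents in continuous nest algebras which arise from Larson's similarity theorem~\cite{La85}.

\begin{exam}\label{exam_nonunique}
We construct a deterministic $J$ satisfying (A1), with $T=d=1$ and $K=0$, such that $L$ is surjective but not injective. In this example $*$ denotes convolution on $\bR$.

Take a nonzero $h\ge0$ in $C_c^\infty((1,2))$, let $g=h'$, and write $f_a(x)=a^{-1}f(x/a)$. Since $\int_0^\infty\rho e^{-\rho(\ep\pm ix)}\rd\rho\to-x^{-2}$ as $\ep\downarrow0$, for $\omega\ne0$ we have
\[
\int_0^\infty\hat g(a\omega)^2\frac{\mathrm{d}a}{a}=\int(h*h)(x)x^{-2}\rd x>0.
\]
Normalize $h$ so that this constant is $1$. Equip $U=\{(b,a):a>0,\ a<b<1-a\}$ with the measure $\mathrm{d}b\rd a/a$, and define
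\[
uz(b,a)=(g_a*z)(b),\qquad vF(t)=\int_Ug_a(t-b)F(b,a)\frac{\mathrm{d}b\rd a}{a}.
\]
As $\int_0^\infty|\hat g(a)|^2\rd a/a<\infty$, Plancherel's theorem shows that $u:L^2(0,1)\to L^2(U)$ and $v:L^2(U)\to L^2(0,1)$ are bounded. It also gives $vu=I$, because pairs $(b,a)\notin U$ contribute nothing when input and output are restricted to $(0,1)$.

Thus $e=uv$ is a nonzero idempotent. Its integral kernel is $(g_a*g_{a'})(b-b')$, which vanishes unless $b-a>b'+a'$. From $g_a*g_{a'}=(a/a')\,h_a*(g')_{a'}$ and symmetry, we get $\|g_a*g_{a'}\|_{L^1}\le C\min(a/a',a'/a)$. By Young's inequality in $b$ and in $\log a$, the absolute value of the kernel also defines a bounded operator.

Split $U\times\bN$, up to a null set, into countably many Borel pieces of finite positive measure, such that on each piece the intervals $(b-a,b+a)$ have a common open subinterval. In these subintervals choose, inductively, pairwise disjoint compact nowhere dense sets of positive measure. The isomorphism theorem for nonatomic standard measure spaces identifies each piece with the corresponding compact set, up to a constant factor in the measure. This gives an injective map $\tau$ with $|\tau(b,a,p)-b|<a$. It also gives an isometry $\iota:L^2(U)\otimes\ell^2\to L^2(0,1)$, namely composition with $\tau^{-1}$ multiplied by positive weights.

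Let $S$ be the unilateral shift on $\ell^2$, and put
\[
\oJ=\iota\bigl(e\otimes(I-S^*)\bigr)\iota^*,\qquad B=I-\iota\bigl(e\otimes(I-S)\bigr)\iota^*.
\]
Both $\oJ$ and $I-B$ are integral operators whose kernels remain bounded operators after taking absolute values. Their kernels vanish for $t\le s$, since $b-a>b'+a'$ implies $\tau(b,a,p)>\tau(b',a',p')$. So they act pathwise on $\cH$ and satisfy (A1). From $e^2=e$ and $S^*S=I$ we get $LB=I$. On the other hand, $L\iota(F\otimes x)=0$ whenever $eF=F$ and $S^*x=0$.
\end{exam}

\section{Backward stochastic Volterra integral equations}\label{sec_BSVIE}

The fundamental kernel of the forward equation also represents the solutions of the backward equation.

\begin{theo}\label{theo_backward}
Let $(J,K)$ be admissible.
\begin{itemize}
\item[(i)] Suppose that the SVIE has a solution for every free term, and let $\Phi$ be a fundamental kernel. Then every solution of the BSVIE with free term $\psi$ satisfies
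\begin{equation}\label{eq_bVCF}
Y=\Phi^\top\bdia\psi.
\end{equation}
\item[(ii)] The BSVIE has a unique solution for every $\psi\in\cH$ if and only if there is a fundamental kernel satisfying \eqref{eq_R2}. The solution is then given by \eqref{eq_bVCF}, or equivalently by \eqref{eq_sumB} or \eqref{eq_integrated}.
\end{itemize}
\end{theo}

\begin{proof}
Put $B=\Phi\diamond{}$. If $L^*Y=\psi$, then $Y=B^*L^*Y=B^*\psi$, which is (i). The operator $L^*$ is bijective if and only if $L$ is. Thus (ii) follows from Theorem~\ref{theo_forward} and Proposition~\ref{prop_kernel}.
\end{proof}

Since $J(t,s)$ need only be $\cF_t$-measurable, the theorem covers drivers which contain both $Z(s,t)$ and $Z(t,s)$.

\begin{exam}
Consider
\begin{equation}\label{eq_TypeII}
Y(t)=\tilde\psi(t)+\int_t^T\{a(t,s)Y(s)+b(t,s)Z(s,t)+\beta(t,s)Z(t,s)\}\rd s-\int_t^TZ(t,s)\rd W(s),
\end{equation}
where $\tilde\psi$ is square-integrable and $\cF_T$-measurable. Let the matrices $a(t,s)$, $b(t,s)$ and $\beta(t,s)$ be $\cF_s$-measurable. Assume that $\beta$ is bounded, $|a(t,s)|\le\alpha_1(s-t)$ and $|b(t,s)|\le\alpha_2(s-t)$, with $\alpha_1\in L^1(0,T)$ and $\alpha_2\in L^2(0,T)$. For each $t$, let $M(t,\cdot)$ solve
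\[
M(t,s)=I_d+\int_t^sM(t,r)\beta(t,r)\rd W(r).
\]
Let $(Y,Z)$ be an adapted M-solution in the sense of \cite{Yo08}, so that $Z=\cM_1[Y]$ on $\Delta_2$. For almost every fixed $t$, equation \eqref{eq_TypeII} is a linear backward SDE on $[t,T]$, evaluated at its initial time. Applying It\^o's formula to its product with $M(t,\cdot)$ gives
\[
Y(t)=\bE_t\Bigl[M(t,T)\tilde\psi(t)+\int_t^TM(t,s)\{a(t,s)Y(s)+b(t,s)Z(s,t)\}\rd s\Bigr].
\]
This is $L^*Y=\psi$ with $k_n=0$ for $n\neq1$ and
\[
\psi(t)=\bE_t[M(t,T)\tilde\psi(t)],\quad J(s,t)^\top=M(t,s)a(t,s),\quad k_1(s,t)^\top=\bE_t[M(t,s)b(t,s)].
\]
As $\bE_t|M(t,s)|^2\le C$, the kernel $J$ satisfies the first condition in \eqref{eq_subcritical}, and $\|E_i\oK E_i\|\le C\|\alpha_2\|_{L^2(0,T/m)}$. By Corollary~\ref{cor_drift}, $L$ is bijective. Hence $Y$ is given by \eqref{eq_bVCF}, where $\Phi$ is the unique solution of \eqref{eq_R1}. This includes fractional kernels multiplied by arbitrary bounded adapted coefficients, of any positive order in the $Y$-term and of order greater than $1/2$ in the $Z(s,t)$-term.
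\end{exam}

\section{Exact conditions for the $(\ast,\star)$-resolvent}\label{sec_res}

We now turn to kernels which are independent of the past. Let $\cK^\infty$ be the set of deterministic $K$ with $k_0=0$ satisfying (A2) and (A3). Let $\cJ^2$ be the set of $J\in L^2(\Omega\times\Delta_2)$ such that $J(t,s)$ is $\cF_t^s$-measurable. By independence, such a $J$ satisfies the second condition in \eqref{eq_subcritical}, and $\|\oJ\|\le\|J\|_{L^2}$. Put $J_n(\cdot,s)=\Pi_nJ(\cdot,s)$, and define
\[
\cJ^1=\Bigl\{J\in\cJ^2:\sum_n\|J_n\|_{L^2}<\infty\Bigr\},\qquad\cK^1=\Bigl\{K\in\cK^\infty:\sum_n\kn{k_n}<\infty\Bigr\}.
\]
Up to equivalent norms, $\cJ^1$ is the space $\cJ_{\mathbb F}$ of \cite{Ha23}, and $\cK^1$ is the mean-zero part of $\cK_{\mathbb F}$.

\begin{defi}
A pair $(Q,R)\in\cJ^2\times\cK^\infty$ is a \emph{$(\ast,\star)$-resolvent} of $(J,K)$ if the associated operators satisfy
\begin{equation}\label{eq_res}
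\begin{aligned}
\oQ&=\oJ+(\oJ+\oK)\oQ=\oJ+(\oQ+\oR)\oJ,\\
\oR&=\oK+(\oJ+\oK)\oR=\oK+(\oQ+\oR)\oK.
\end{aligned}
\end{equation}
\end{defi}

On $\cJ^1\times\cK^1$ this is \cite[Definition 3.18]{Ha23}, since the products of kernels defined there represent compositions, and kernels are determined by their operators.

\begin{rem}
The condition $k_0=0$ holds in the integral equations of \cite{Ha23}, and it costs no generality. If a deterministic $k_0$ is present and the SVIE is always solvable, Lemma~\ref{lemm_RL} allows us to multiply the equation by $(I_d-k_0)^{-1}$. This normalization is needed for the identity $J\ast(K\star\xi)=(J\ast K)\star\xi$ in \cite[Proposition 3.11]{Ha23}. For $J=k_0=1$ and all other $k_n=0$, its two sides are $\int_0^t\xi\rd s$ and $t\xi(t)$.
\end{rem}

We use the following composition rules, which follow from \cite[Lemmas 2.7 and 3.8 and the proof of Proposition 3.10]{Ha23}. Write $J_n(t,s)$ as the $n$-fold It\^o integral over $[s,t]$ of a deterministic function $j_n(t,t_1,\dots,t_n,s)$. Both $\oJ_n$ and $A_n$ map the $m$-th chaos into the $(m+n)$-th. If $a$ is a deterministic kernel on $\Delta_{m+1}$ with $m\ge1$ and $\kn a<\infty$, then
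\begin{equation}\label{eq_compose}
A_nA[a]=A[k_n\triangleright a],\qquad\oJ_nA[a]=A[j_n\ast a],
\end{equation}
where
\[
(j_n\ast a)(t_0,\dots,t_{n+m})=\int_{t_{n+1}}^{t_n}j_n(t_0,\dots,t_n,r)a(r,t_{n+1},\dots,t_{n+m})\rd r.
\]
Both new kernels have finite $\kn{\cdot}$-norm. Also, by the classical theory of $L^2$ Volterra kernels \cite[Chapter 9]{GrLoSt90}, the operator $G=(I-\oJ_0)^{-1}$ exists and equals $I+q\ast{}$ for a deterministic $q\in L^2(\Delta_2)$.

\begin{theo}\label{theo_resolvent}
Let $(J,K)\in\cJ^2\times\cK^\infty$. Then the SVIE has at most one solution for each free term, and the following are equivalent.
\begin{itemize}
\item[(a)] The SVIE has a solution for every $\varphi\in\cH$.
\item[(b)] The BSVIE has a unique solution for every $\psi\in\cH$.
\item[(c)] The pair $(J,K)$ has a $(\ast,\star)$-resolvent $(Q,R)$.
\item[(d)] The pair $(0,K)$ has a $(\ast,\star)$-resolvent.
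\end{itemize}
In this case the resolvent is unique and the solutions are given by \eqref{eq_HaVCF}. If moreover $(J,K)\in\cJ^1\times\cK^1$, then $(Q,R)\in\cJ^1\times\cK^1$.
\end{theo}

\begin{proof}
The equation $LX=\varphi$ is equivalent to
\begin{equation}\label{eq_recursion}
\Pi_mX=G\Bigl(\Pi_m\varphi+\sum_{i=1}^m(\oJ_i+A_i)\Pi_{m-i}X\Bigr),\quad m\ge0.
\end{equation}
Hence $L$ is injective, and both (a) and (b) say that $L$ is bijective. Adding the two lines of \eqref{eq_res} shows that (c) implies $L^{-1}=I+\oQ+\oR$. This gives (a) and \eqref{eq_HaVCF}. It also gives uniqueness of the resolvent, since $\oQ=L^{-1}\oJ$ and $\oR=L^{-1}\oK$.

Suppose now that $L$ is bijective. The operators $\oQ:=L^{-1}\oJ$ and $\oR:=L^{-1}\oK$ satisfy \eqref{eq_res}, so we only have to find their kernels.

\emph{The kernel $R$.} By \eqref{eq_compose} and $G=I+q\ast{}$, the recursion
\begin{equation}\label{eq_rn}
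A[r_n]=G\Bigl(A_n+\sum_{i=1}^{n-1}(\oJ_i+A_i)A[r_{n-i}]\Bigr),\quad n\ge1,
\end{equation}
defines deterministic kernels $r_n$ on $\Delta_{n+1}$ with $\kn{r_n}<\infty$. Induction in \eqref{eq_recursion}, with $\varphi=\oK\xi$, gives $\Pi_m\oR\xi=\sum_{n=1}^mA[r_n]\Pi_{m-n}\xi$. Thus $R=(r_n)$ belongs to $\cK^\infty$ and represents $\oR$.

\emph{The kernel $Q$.} For almost every $s$, define $Q(\cdot,s)=L^{-1}J(\cdot,s)$. Then $Q$ is square-integrable. Consider the closed subspace of those $\xi\in\cH_s$ for which $\xi(t)$ is $\cF_t^s$-measurable. It is invariant under $\Pi_m$, $G$, $\oJ_i$ and $A_i$. By \eqref{eq_recursion} it is invariant under $L^{-1}$, so $Q\in\cJ^2$. By independence, $\oJ\xi=\int_0^TJ(\cdot,s)\xi(s)\rd s$ is a Bochner integral in $\cH$. Since $L^{-1}\in\cA$ by Proposition~\ref{prop_inverse}, identity \eqref{eq_local} gives
\[
\oQ\xi=\int_0^TL^{-1}[J(\cdot,s)\xi(s)]\rd s=\int_0^TQ(\cdot,s)\xi(s)\rd s.
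\]
This proves (c). Applying what we have shown to $(0,K)$ and using Corollary~\ref{cor_drift} gives the equivalence with (d).

\emph{Summability.} The theorem of Bochner and Phillips \cite{BoPh42} states the following. Let $F(z)=\sum_{n\in\mathbb Z}z^nF_n$ have absolutely summable coefficients in a complex unital Banach algebra, and suppose that $F(z)$ is invertible whenever $|z|=1$. Then $F(z)^{-1}$ also has absolutely summable Fourier coefficients.

Let $(J,K)\in\cJ^1\times\cK^1$. For $|z|=1$, the operator $\Gamma_z=\sum_mz^m\Pi_m$ is unitary on the complexification of $\cH$, and
\[
\Gamma_zL\Gamma_z^{-1}=I-\sum_{n\ge0}z^n(\oJ_n+A_n).
\]
So $\Gamma_zL^{-1}\Gamma_z^{-1}=\sum_{n\in\mathbb Z}z^nB_n$ with $\sum_n\|B_n\|<\infty$. Comparing Fourier coefficients gives $B_n\Pi_m=\Pi_{m+n}L^{-1}\Pi_m$, where $\Pi_l=0$ for $l<0$. By \eqref{eq_recursion}, $B_n=0$ for $n<0$. It follows that
\[
A[r_n]=\sum_{i=1}^nB_{n-i}A_i,\qquad Q_n(\cdot,s)=\sum_{i=0}^nB_{n-i}J_i(\cdot,s).
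\]
Summing the norms and using \eqref{eq_norms}, we obtain $R\in\cK^1$ and $Q\in\cJ^1$.
\end{proof}

To make these conditions explicit, put
\[
\kappa_n=\sum_{i=1}^n\ \sum_{\substack{m_1,\dots,m_i\ge1\\ m_1+\dots+m_i=n}}k_{m_1}\triangleright\cdots\triangleright k_{m_i},\qquad
\Theta(s)=\sum_{n\ge1}\int_{\Delta_n(s,T)}|\kappa_n(t,s)|^2\rd t.
\]
The $\kappa_n$ are the kernels defined by \eqref{eq_rn} when $J=0$; compare \cite[Lemma 3.17]{Ha23}.

\begin{theo}\label{theo_criterion}
Let $J\in\cJ^2$ and $K\in\cK^1$.
\begin{itemize}
\item[(i)] The pair $(J,K)$ has a $(\ast,\star)$-resolvent if and only if $\sum_n\kn{\kappa_n}<\infty$.
\item[(ii)] Suppose that $\sum_n\sqrt n\,\kn{k_n}<\infty$. Then the resolvent exists if and only if $\Theta\in L^\infty(0,T)$. This is also equivalent to the solvability of $X=\varphi+K\star X$ in $\cH$ for every deterministic $\varphi\in L^2(0,T;\bR^d)$.
\item[(iii)] Suppose that $k_1=k$ and $k_n=0$ for $n\ge2$. Then the resolvent exists if and only if \eqref{eq_Lyap} has an essentially bounded, symmetric, nonnegative definite solution.
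\end{itemize}
\end{theo}

\begin{proof}
By Theorem~\ref{theo_resolvent} we may assume $J=0$. Put $U_0=I$ and $U_n=A[\kappa_n]$. By \eqref{eq_compose}, the formal power series $\sum_nz^nU_n$ is the two-sided inverse of $I-\sum_nz^nA_n$.

(i) If $\sum_n\kn{\kappa_n}<\infty$, both series converge absolutely at $z=1$, so $I-\oK$ is invertible. The converse is the last assertion of Theorem~\ref{theo_resolvent}.

(ii) For deterministic $\varphi$, \eqref{eq_recursion} reads $\Pi_nX=U_n\varphi$. A solution therefore exists exactly when $\sum_n\|U_n\varphi\|^2<\infty$. For any $\xi\in\cH$, It\^o's isometry gives
\begin{equation}\label{eq_square}
\sum_{n\ge1}\|U_n\xi\|^2=\bE\int_0^T\sum_{n\ge1}\int_{\Delta_n(s,T)}|\kappa_n(t,s)\xi(s)|^2\rd t\rd s.
\end{equation}
Testing with scalar functions times coordinate vectors, we see that this is finite for all deterministic $\xi$ if and only if $\Theta\in L^\infty$. It remains to show that $\Theta\in L^\infty$ makes $I-\oK$ invertible.

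Put $C^2=1+\|\Theta\|_{L^\infty}$. By \eqref{eq_square}, $\sum_{n\ge0}\|U_n\xi\|^2\le C^2\|\xi\|^2$ for every $\xi\in\cH$. For $0<\rho<1$, let $\oK_\rho=\sum_n\rho^nA_n$. The series $\sum_n\rho^nU_n$ converges absolutely and inverts $I-\oK_\rho$. By the Cauchy--Schwarz inequality,
\[
\|(I-\oK_\rho)^{-1}\|\le C(1-\rho^2)^{-1/2}\le C(1-\rho)^{-1/2}.
\]
On the other hand,
\[
\frac{\|\oK-\oK_\rho\|}{\sqrt{1-\rho}}\le\sum_{n\ge1}\frac{\min\{1,n(1-\rho)\}}{\sqrt{1-\rho}}\kn{k_n}.
\]
Each fraction on the right is at most $\sqrt n$ and tends to zero as $\rho\uparrow1$. By dominated convergence, $\|\oK-\oK_\rho\|\,\|(I-\oK_\rho)^{-1}\|<1$ for $\rho$ near $1$. Hence $I-\oK$ is invertible.

(iii) Let $\mathcal TP(s)=\int_s^Tk(t,s)^\top P(t)k(t,s)\rd t$. This operator preserves nonnegative definiteness, and $\Theta=\sum_{n\ge1}\operatorname{tr}\mathcal T^nI_d$. If $\Theta$ is bounded, then $P=\sum_{n\ge0}\mathcal T^nI_d$ is a solution of the required kind. Conversely, iteration of \eqref{eq_Lyap} shows that any such solution dominates all partial sums of this series, so $\Theta$ is bounded. Now apply (ii).
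\end{proof}

Our last example shows that these results are sharp and go beyond local smallness. The kernel on which it is built appears in \cite[Section 2]{WaZh23} as one that violates the assumptions of that paper.

\begin{exam}
Let $v(t,s)=(T-s)^{-1/2}$. Then $\int_{\Delta_n(s,T)}v^{\triangleright n}(t,s)^2\rd t=1$ for all $n$ and $s$, where $v^{\triangleright n}=v\triangleright\cdots\triangleright v$.

(i) Take $k_1=vN$ with a constant matrix $N$, and $k_n=0$ otherwise. Then $\Theta=\sum_{n\ge1}|N^n|^2$. So the resolvent exists if and only if the spectral radius of $N$ is less than one. The norm of $K$ on every interval $(a,T)$ is $|N|_{\rm op}$. Thus the sufficient condition of \cite[Corollary 5.5]{Ha23} is not necessary, and (H3) does not hold automatically.

(ii) Let $d=1$ and $J=0$. The operator $V=A[v]$ is an isometry with $\bigcap_nV^n\cH=\{0\}$, hence a unilateral shift. Take $\oK=\lambda V$. For $|\lambda|>1$, $L$ is bounded below, so the BSVIE has a solution for every free term. For $|\lambda|=1$, the BSVIE has at most one solution, since $V^{*n}\to0$ strongly. By (i), there is no resolvent in either case. So both existence and uniqueness are needed in Theorem~\ref{theo_resolvent}(b).

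(iii) Let $f(z)=\sum_{n\ge1}c_nz^n$ be bounded and holomorphic in the unit disc, with real coefficients, and put $k_n=c_nv^{\triangleright n}$. Then $K\in\cK^\infty$, and $\oK=f(V)$ is unitarily equivalent to multiplication by $f$ on a vector-valued Hardy space. The resolvent exists if and only if $\inf_{|z|<1}|1-f(z)|>0$. The kernel belongs to $\cK^1$ only when $\sum_n|c_n|<\infty$, so $\cK^\infty$ is strictly larger than $\cK^1$.

(iv) Let $0\le\beta<\alpha<1/2$, and take $1-f(z)=(1-z)^\alpha$ in (iii). Then $c_n=O(n^{-1-\alpha})$, so $\sum_nn^\beta\kn{k_n}<\infty$. Moreover $\kappa_n=\gamma_nv^{\triangleright n}$, where $\gamma_n=O(n^{\alpha-1})$ are the Taylor coefficients of $(1-z)^{-\alpha}$. Hence $\Theta=\sum_{n\ge1}\gamma_n^2$ is a finite constant, but there is no resolvent. The weight $\sqrt n$ in Theorem~\ref{theo_criterion}(ii) therefore cannot be replaced by $n^\beta$ for any $\beta<1/2$.
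\end{exam}

\begin{rem}
The proofs in this section use the triangular structure \eqref{eq_recursion}, which is lost when the $k_n$ are random. In that case Theorems~\ref{theo_forward} and \ref{theo_backward} apply, but we do not have a counterpart of Theorem~\ref{theo_criterion}. We also do not know whether solvability implies uniqueness when the $k_n$ are random and $J$ is subcritical.
\end{rem}

\end{document}
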